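\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\si}{\sigma}
\newcommand{\fr}{\mathfrak}
\newcommand{\sh}{^{\sharp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title{A SHORT PROOF OF CHUAH'S THEOREMS ON $K_{\mathbf C}/(P,P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the complexification of a compact connected semi-simple group $K$,
and let $P$ be a parabolic subgroup of $G$. M.-K.~Chuah determined which
$K$-invariant Kaehler structures on $G/(P,P)$ have a potential, described them
by convex functions, and decomposed the square-integrable holomorphic sections
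of their pre-quantum line bundles. This gave a unitary representation
containing each irreducible representation of $K$ exactly once. We give a
short, self-contained proof of these results. An invariant $(1,1)$-form is
determined by the values of its moment map on a Euclidean slice. Under the
relevant torus symmetry these values make up a closed $1$-form, and the
Poincar\'e lemma supplies the potential. No reduction to the Borel case is
needed.
\end{abstract}

\section{INTRODUCTION}

Fix a compact connected semi-simple Lie group $K$, its complexification $G$,
and an Iwasawa decomposition $G=KAN$. Gothic letters denote Lie algebras.
Write $T$ for the maximal torus of $K$ with $\fr a=i\fr t$, and put $H=TA$ and
$B=HN$.

A \emph{model} of $K$ is a unitary representation containing each irreducible
representation exactly once \cite{GZ}. Taking up a proposal of A.~S.~Schwarz,
Chuah and Guillemin \cite{CG} looked for one by quantizing Kaehler structures
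on $G/N$. The representations with singular highest weight turned out to be
absent. Chuah \cite{C} then found them on the spaces
\[ X=G/(P,P), \]
where $P$ runs over the parabolic subgroups containing $B$. We reprove the
three theorems of \cite{C}, together with the resulting construction of a model.

Minus the Killing form gives an inner product $(\,,)$ on $\fr k$ and $\fr k^*$.
Through it, the dual of a subspace of $\fr k$ is a subspace of $\fr k^*$. A
vector has weight $\lambda\in\fr t^*$ if each $\xi\in\fr t$ multiplies it by
$i\lambda(\xi)$. We order the roots so that
$\fr n=\bigoplus_{\alpha>0}\fr g_{-\alpha}$, and identify $\fr t^*$ with
$\fr a^*$ by $\lambda(i\xi)=\lambda(\xi)$. Thus $\fr a$ acts on $\fr n$ through
the positive roots, as usual.

The algebra $\fr p$ is generated by $\fr b$ and the $\fr g_\alpha$ with
$\alpha$ in a subset $S$ of the set $\Delta$ of simple roots. The \emph{cell}
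of $P$ is
\[ \si=\{\lambda\in\fr t^*\;;\;(\lambda,\alpha)=0\text{ for }\alpha\in S,\quad
(\lambda,\alpha)>0\text{ for }\alpha\in\Delta\setminus S\}. \]
As $P$ varies, the cells partition the closed Weyl chamber $\overline W$. Let
$\fr t_\si\subset\fr t$ be the common kernel of the roots in $S$. Put
$\fr a_\si=i\fr t_\si$ and $\fr h_\si=\fr t_\si\oplus\fr a_\si$, and let
$T_\si,A_\si$ be the corresponding connected groups. Then $\si$ is an open cone
in $\fr t_\si^*=\fr a_\si^*$. Since $P$ normalizes $(P,P)$, it acts on $X$ from
the right, and $K\times T_\si$ acts by $x\mapsto kxt$.

Throughout, a \emph{$(1,1)$-form} is smooth, real and closed, but possibly
degenerate. A \emph{potential} of $\omega$ is a smooth real function $F$ with
$\omega=i\partial\bar\partial F$.

\begin{theorem}
A $K$-invariant $(1,1)$-form on $X$, and in particular a $K$-invariant Kaehler
structure, has a potential exactly when it is $K\times T_\si$-invariant.
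\end{theorem}

By averaging, we may take the potential $F$ to be $K$-invariant. The group
$A_\si$ sits in $X$ as a slice meeting each $K$-orbit once, so $F$ amounts to a
function on $\fr a_\si$. Its Legendre transform is the map
\[ L_F:\fr a_\si\longrightarrow\fr t_\si^*,\qquad L_F(y)=dF_y . \]
We call $F$ \emph{strictly convex} if its Hessian $F''$ is positive definite at
every point of $\fr a_\si$.

\begin{theorem}
Suppose that $\omega=i\partial\bar\partial F$ with $F$ invariant under $K$. The
moment map $\Phi:X\to\fr k^*$ of $\omega$ satisfies
$\Phi(\exp y)=\frac12L_F(y)$ for $y\in\fr a_\si$. The form $\omega$ is Kaehler
exactly when both of the following hold:
\begin{itemize}
\item[(i)] $F$ is strictly convex on $\fr a_\si$;
\item[(ii)] $\frac12L_F(\fr a_\si)\subset\si$.
\end{itemize}
\end{theorem}

Now let $\omega$ be a $K\times T_\si$-invariant Kaehler structure. Its
pre-quantum bundle $\bL$ is a topologically trivial Hermitian line bundle with
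a unitary connection of curvature $i\nabla^2=\omega$. The group
$K\times T_\si$ acts on the space $\cO(\bL)$ of holomorphic sections (see
\S4). Denote by $\cO(\bL)_\lambda$ the subspace of weight $\lambda$ for
$T_\si$. Let $\mu$ be a measure on $X$ invariant under $K$ on the left and
$A_\si$ on the right, and put
\[ H_\omega=\Big\{s\in\cO(\bL)\;;\;\int_X|s|^2\,\mu<\infty\Big\}. \]
For a dominant integral weight $\lambda$, we write $V_\lambda$ for the
irreducible representation of $K$ with highest weight $\lambda$.

\begin{theorem}
The multiplicity of $V_\lambda$ in $\cO(\bL)$ is one if
$\lambda\in\overline\si$, and zero otherwise. For $\lambda\in\overline\si$ the
copy of $V_\lambda$ is $\cO(\bL)_\lambda$, and it lies in $H_\omega$ exactly
when $\lambda\in\Phi(X)$.
\end{theorem}

\begin{corollary}
There are Kaehler structures $\omega_P$ on the spaces $G/(P,P)$ such that
$\bigoplus_{P\supset B}H_{\omega_P}$ is a model of $K$.
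\end{corollary}

In \cite{C}, Theorem I is deduced from the case $P=B$, which is quoted from
\cite{CG}. The form is pulled back to $G/N$, its potential there is altered by
means of a complementary cell, and five cases are checked to see that the form
has not changed. Theorem II reuses the decomposition set up for that purpose.
Theorem III rests on two applications of the Borel--Weil theorem, orthogonality
of matrix coefficients, and a convergence criterion from \cite{CG}.

We work on $X$ alone and quote nothing from those papers. The stabilizer of the
slice forces the moment map to take its values there in $\fr t_\si^*$. The
$(1,1)$ condition then says that these values form a closed $1$-form on
$\fr a_\si$, and twice its primitive is the potential. The same stabilizer
diagonalizes the metric, which gives Theorem II. Theorem III comes from
evaluation at the base point and separation of variables.

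The ingredients have precedents. The closest is a lemma of Podest\`a and Spiro
\cite[Lemma 3.1]{PS} on compact homogeneous toric bundles. It recovers an
invariant form from its moment map, and recognizes $dd^c$-exact forms by that
map being a gradient. The use of the Poincar\'e lemma is the familiar argument
for a complex torus; see \cite{N}. The evaluation on root spaces in \S3, the
integral in \S4 and the potential in \S5 are those of \cite{C}. Delcroix
\cite[\S2]{D} obtains a formula like (\ref{metric}) on horospherical spaces
from Baker--Campbell--Hausdorff expansions. What we add is the direct route
from these ingredients to the full theorems. Invariant Kaehler structures
without the $T_\si$-symmetry are classified in \cite{C1,C2}; we neither use
those papers nor compare with their proofs.

We assume textbook Lie theory \cite{BD,Kn}: the Iwasawa and Levi
decompositions, highest weights, and the finiteness of $\pi_1(K)$. We use the
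Peter--Weyl theorem in the following form. In a continuous representation of
$K$ on a Fr\'echet space, the finite-dimensional irreducible subrepresentations
span a dense subspace.

\section{POTENTIAL FUNCTIONS ON $G/(P,P)$}

This section proves Theorem I and the formula for $\Phi$ in Theorem II. Put
$Q=(P,P)$. Let $K^\si$ be the centralizer of $T_\si$ in $K$ and $K'$ its
commutator subgroup, so that $K^\si=T_\si K'$. Write $A=A_\si\times A'$ with
$\fr a'$ orthogonal to $\fr a_\si$.

The Levi decomposition shows that $Q$ is the product of $K'_{\mathbf C}$ and
the unipotent radical of $P$. The Iwasawa decomposition of $K'_{\mathbf C}$
then gives $Q=K'A'N$. For $k\in K$ and $a\in A_\si$ we therefore have
$kaQ=(kK')(aA')N$. By the Iwasawa decomposition of $G$, the map
\begin{equation}\label{polar}
K/K'\times A_\si\longrightarrow X,\qquad (kK',a)\longmapsto kaQ
\end{equation}
is a diffeomorphism. We write $a$ for the point $aQ$.

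For $Z\in\fr g$ put $Z\sh_x=\frac{d}{ds}\big|_{0}\exp(sZ)x$, and let $J$ be the
complex structure of $X$. Then $(iZ)\sh=JZ\sh$ and
$[Z_1\sh,Z_2\sh]=-[Z_1,Z_2]\sh$. A \emph{moment map} of $\omega$ is a
$K$-equivariant map $\Phi:X\to\fr k^*$ whose components satisfy
$d\Phi^\xi=\iota(\xi\sh)\omega$ for $\xi\in\fr k$. Its existence and uniqueness
are classical \cite[\S26]{GS}. We include the proof because $\omega$ may be
degenerate.

\begin{lemma}\label{moment}
A $K$-invariant $(1,1)$-form $\omega$ on $X$ has a unique moment map $\Phi$,
and
\begin{equation}\label{bracket}
\omega(\xi\sh,\eta\sh)=\Phi^{[\xi,\eta]},\qquad \xi,\eta\in\fr k .
\end{equation}
The restriction of $\Phi$ to $A_\si$ determines $\omega$.
\end{lemma}

\begin{proof}
For any moment map, differentiating the equivariance along $\eta\sh$ gives
(\ref{bracket}). Uniqueness follows because $\fr k=[\fr k,\fr k]$.

For existence, Cartan's formula shows that $\iota(\xi\sh)\omega$ is closed, and
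hence that
\[ d\big(\omega(\xi\sh,\eta\sh)\big)
=\mathcal L_{\eta\sh}\,\iota(\xi\sh)\omega=\iota([\xi,\eta]\sh)\omega . \]
If $e_j$ is an orthonormal basis of $\fr k$, the Casimir identity reads
$\xi=\sum_j[[e_j,\xi],e_j]$. So $\Phi^\xi=\sum_j\omega([e_j,\xi]\sh,e_j\sh)$
has the required differential. This sum is independent of the basis, so $\Phi$
is equivariant.

Finally, $\Phi|_{A_\si}$ determines $\Phi$ by equivariance. Since $\omega$ has
type $(1,1)$,
\[ \omega(\xi\sh,\cdot)=d\Phi^\xi,\qquad
\omega(J\xi\sh,\cdot)=-d\Phi^\xi\circ J . \]
The vectors $\xi\sh$ and $J\xi\sh$ span every tangent space, because $G$ is
transitive on $X$. Thus $\Phi$ determines $\omega$.
\end{proof}

For $k\in K^\si$ consider the map $c_k(x)=kxk^{-1}$ of $X$. It fixes $A_\si$
pointwise. If $k\in tK'$ with $t\in T_\si$, then $c_k(x)=kxt^{-1}$, because
$K'\subset Q$ acts trivially from the right. So $c_k$ preserves every
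$K\times T_\si$-invariant form.

\begin{lemma}\label{centre}
If $\omega$ is $K\times T_\si$-invariant, then $\Phi(A_\si)\subset\fr t_\si^*$.
\end{lemma}

\begin{proof}
The right action of $T_\si$ preserves $\omega$ and commutes with $K$, so it
preserves $\Phi$ by uniqueness. Hence $\Phi(a)=\Phi(c_k(a))=\Ad_k^*\Phi(a)$ for
all $k\in K^\si$ and $a\in A_\si$. A vector of $\fr k$ fixed by
$K^\si\supset T$ lies in $\fr t$, and therefore in the centre $\fr t_\si$ of
$\fr k^\si$.
\end{proof}

\begin{lemma}\label{gradient}
If $F$ is a $K$-invariant smooth real function on $X$, then
$i\partial\bar\partial F$ is $K\times T_\si$-invariant, and its moment map
satisfies $\Phi(\exp y)=\frac12L_F(y)$ for $y\in\fr a_\si$.
\end{lemma}

\begin{proof}
For $t\in T_\si$ we have $(ka)t=(kt)a$. So $T_\si$ preserves $F$, and with it
$i\partial\bar\partial F$. The $K$-invariant $1$-form
\begin{equation}\label{beta}
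\beta=-\tfrac12\,dF\circ J=\tfrac i2(\bar\partial F-\partial F)
\end{equation}
satisfies $d\beta=i\partial\bar\partial F$. By Cartan's formula, the moment map
is $\Phi^\xi=-\beta(\xi\sh)=\frac12dF(J\xi\sh)$. For $\xi\in\fr t_\si$, the
vector $J\xi\sh$ at $\exp y$ is the velocity of $s\mapsto\exp(y+si\xi)$. So
$\Phi(\exp y)$ and $\frac12L_F(y)$ agree on $\fr t_\si$. Both lie in
$\fr t_\si^*$ by Lemma \ref{centre}, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem I]
If $\omega$ has a potential, average it over $K$ and apply Lemma
\ref{gradient}.

Conversely, let $\omega$ be $K\times T_\si$-invariant. By Lemma \ref{centre},
$\phi(y)=\Phi(\exp y)$ is a map $\fr a_\si\to\fr a_\si^*$, that is, a $1$-form
on $\fr a_\si$. For $\xi,\eta\in\fr t_\si$,
\begin{equation}\label{hess}
\frac{d}{ds}\Big|_{0}\phi(y+si\eta)(i\xi)=d\Phi^\xi(J\eta\sh)
=\omega(\xi\sh,J\eta\sh)\qquad\text{at }\exp y .
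\end{equation}
The right side is symmetric in $\xi$ and $\eta$, since $\omega$ has type
$(1,1)$. So $\phi$ is closed, and $\phi=\frac12dF$ for a smooth function $F$ on
$\fr a_\si$. Extend $F$ to a $K$-invariant function on $X$ by (\ref{polar}). By
Lemma \ref{gradient}, the moment maps of $\omega$ and
$i\partial\bar\partial F$ agree on $A_\si$. By Lemma \ref{moment}, the two
forms coincide.
\end{proof}

\section{MOMENT MAP AND POSITIVITY}

We now finish the proof of Theorem II. Let $\omega=i\partial\bar\partial F$
with $F$ invariant under $K$, and put $b(u,v)=\omega(u,Jv)$. The form $b$ is
symmetric and $J$-invariant, and $\omega$ is Kaehler when $b$ is positive
definite. By $K$-invariance it is enough to examine $b$ at a point $a=\exp y$
of the slice.

Let $R$ be the set of positive roots outside the span of $S$. The stabilizer of
$a$ in $G$ is $aQa^{-1}=Q$. Hence $Z\mapsto Z\sh_a$ is a complex-linear
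isomorphism
\begin{equation}\label{tangent}
\fr h_\si\oplus\bigoplus_{\alpha\in R}\fr g_\alpha\longrightarrow T_aX .
\end{equation}
For each positive root choose standard $\fr{sl}_2$-generators
$E_{\pm\alpha}\in\fr g_{\pm\alpha}$ such that
\[ \zeta_\alpha=E_\alpha-E_{-\alpha},\qquad
\gamma_\alpha=i(E_\alpha+E_{-\alpha}) \]
lie in $\fr k$. Then $[\zeta_\alpha,\gamma_\alpha]=2\alpha^\vee$, where the
coroot $\alpha^\vee\in\fr t$ is defined by
$\lambda(\alpha^\vee)=2(\lambda,\alpha)/(\alpha,\alpha)$.

\begin{proposition}
For $Z=\xi+i\eta+\sum_{\alpha\in R}z_\alpha E_\alpha$, with
$\xi,\eta\in\fr t_\si$ and $z_\alpha\in\mathbf C$,
\begin{equation}\label{metric}
b(Z\sh,Z\sh)_a=\tfrac12F''_y(i\xi,i\xi)+\tfrac12F''_y(i\eta,i\eta)
+2\sum_{\alpha\in R}|z_\alpha|^2\,\Phi^{\alpha^\vee}(a).
\end{equation}
\end{proposition}

\begin{proof}
For $t\in T$, the map $c_t$ fixes $a$ and preserves $b$, and (\ref{tangent})
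carries $\Ad_t$ to its differential. The summands of (\ref{tangent}) have
distinct $T$-weights. They are therefore orthogonal for the invariant Hermitian
form whose real part is $b$.

On $\fr h_\si$, formula (\ref{hess}) gives
$b(\xi\sh,\xi\sh)=\frac12F''_y(i\xi,i\xi)$, and likewise for
$b(J\eta\sh,J\eta\sh)=b(\eta\sh,\eta\sh)$. The cross term
$b(\xi\sh,J\eta\sh)=-\omega(\xi\sh,\eta\sh)$ vanishes by (\ref{bracket}).

On $\fr g_\alpha$, note that $E_{-\alpha}\in\fr n\subset\fr q$. So at $a$ we
have $\zeta_\alpha\sh=E_\alpha\sh$ and $\gamma_\alpha\sh=JE_\alpha\sh$. By
(\ref{bracket}),
$b(E_\alpha\sh,E_\alpha\sh)=\omega(\zeta_\alpha\sh,\gamma_\alpha\sh)
=2\Phi^{\alpha^\vee}(a)$.
\end{proof}

By (\ref{metric}), $b$ is positive definite at $a$ exactly when $F''_y$ is
positive definite and $(\Phi(a),\alpha)>0$ for all $\alpha\in R$. Now
$\Phi(a)=\frac12L_F(y)$ is orthogonal to $S$. The set $R$ contains
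$\Delta\setminus S$, and each of its members is a sum of simple roots, at least
one of them outside $S$. So the second condition says that $\Phi(a)\in\si$.
Together with Lemma \ref{gradient}, this establishes Theorem II.

\section{SECTIONS OF THE LINE BUNDLE}

In this section $\omega=i\partial\bar\partial F$ is Kaehler, with $F$ invariant
under $K$. We first replace sections by functions.

\begin{lemma}
The bundle $\bL$ has a nowhere vanishing section $s_0$ with
$\nabla s_0=-\partial F\otimes s_0$ and $|s_0|^2=e^{-F}$.
\end{lemma}

\begin{proof}
Take a section $e$ of unit length, and write $\nabla e=-i\theta\otimes e$. Then
$\theta$ is real and $d\theta=\omega=d\beta$, with $\beta$ as in (\ref{beta}).
Since $Q$ is connected, $\pi_1(X)$ is a quotient of the finite group
$\pi_1(G)=\pi_1(K)$. Hence $\theta-\beta=du$ for a real function $u$. The
section $s_0=e^{iu-F/2}e$ satisfies
$\nabla s_0=(-i\beta-\frac12dF)\otimes s_0=-\partial F\otimes s_0$.
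\end{proof}

A section is holomorphic when its covariant derivative has type $(1,0)$. So
$f\mapsto fs_0$ identifies the space $\cO(X)$ of holomorphic functions with
$\cO(\bL)$. As in \cite{C}, the action of $K\times T_\si$ is lifted to $\bL$ so
as to fix $s_0$; the lift preserves the metric and the connection. On $\cO(X)$
the action is $((k,t)f)(x)=f(k^{-1}xt^{-1})$. Write $\cO_\lambda$ for the
subspace corresponding to $\cO(\bL)_\lambda$.

\begin{proposition}\label{reps}
The multiplicity of $V_\lambda$ in $\cO(X)$ is one if $\lambda\in\overline\si$,
and zero otherwise. In the first case the copy of $V_\lambda$ is $\cO_\lambda$,
and its elements satisfy
\begin{equation}\label{growth}
f(x\exp y)=e^{\lambda(y)}f(x),\qquad x\in X,\ y\in\fr a_\si .
\end{equation}
\end{proposition}

\begin{proof}
Extend $V_\lambda$ holomorphically to $G$. Given a $K$-map $v\mapsto f_v$ from
$V_\lambda$ to $\cO(X)$, define $\ell\in V_\lambda^*$ by $\ell(v)=f_v(eQ)$.
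Then
\begin{equation}\label{coeff}
f_v(gQ)=\ell(g^{-1}v)
\end{equation}
for $g\in K$, and hence for all $g\in G$, since both sides are holomorphic. In
particular $\ell$ is fixed by $Q$. Conversely, each $Q$-fixed $\ell$ defines a
$K$-map by (\ref{coeff}). So the multiplicity is $\dim(V_\lambda^*)^Q$.

The $N$-fixed vectors of $V_\lambda^*$ form the line of lowest weight
$-\lambda$. The algebra $\fr q$ is generated by $\fr n$ and the $E_\alpha$ with
$\alpha\in S$. By $\fr{sl}_2$-theory, $E_\alpha$ kills that line exactly when
$(\lambda,\alpha)=0$. Thus the multiplicity is one for
$\lambda\in\overline\si$, and zero otherwise.

For $\lambda\in\overline\si$, call the copy $U_\lambda$. Since $\ell$ has
weight $-\lambda$, formula (\ref{coeff}) gives
\[ f_v\big(x\exp(\xi+y)\big)=e^{-i\lambda(\xi)+\lambda(y)}f_v(x),
\qquad \xi\in\fr t_\si,\ y\in\fr a_\si . \]
This yields (\ref{growth}) on $U_\lambda$, and $U_\lambda\subset\cO_\lambda$.
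Distinct points of $\overline\si\subset\fr t_\si^*$ have distinct restrictions
to $\fr t_\si$. So $U_\lambda$ is the only irreducible subrepresentation of the
closed $K$-invariant subspace $\cO_\lambda$ of the Fr\'echet space $\cO(X)$. By
Peter--Weyl, $\cO_\lambda=U_\lambda$.
\end{proof}

Square-integrability is decided by an elementary fact about convex functions.

\begin{lemma}\label{convex}
For a smooth strictly convex function $u$ on $\mathbf R^m$, the integral
$\int e^{-u}\,dy$ is finite exactly when $u$ has a critical point.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\geq1$. Suppose that $u$ has a critical
point. We may assume that it is $0$ and that $u(0)=0$. Then
$c=\min_{|y|=1}u(y)$ is positive, and convexity gives $u(y)\geq c|y|$ for
$|y|\geq1$. So the integral is finite.

Suppose conversely that the integral is finite. The closed convex set
$C=\{u\leq u(0)+1\}$ then has finite volume, and it contains a ball about $0$.
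The convex hull of this ball and a point $p$ has volume at least a fixed
positive multiple of $|p|$, so $C$ is bounded. The minimum of $u$ on the
compact set $C$ is a global minimum, and hence a critical point.
\end{proof}

\begin{proof}[Proof of Theorem III]
After Proposition \ref{reps}, only the assertion about $H_\omega$ remains. Let
$\lambda\in\overline\si$ and $0\neq f\in\cO_\lambda$. In the coordinates
(\ref{polar}), $\mu$ is the product of an invariant measure $dk$ on $K/K'$ and
Lebesgue measure $dy$ on $\fr a_\si$. By (\ref{growth}),
\[ \int_X|fs_0|^2\,\mu=\int_{K/K'}|f(kQ)|^2\,dk\;\cdot
\int_{\fr a_\si}e^{2\lambda(y)-F(y)}\,dy . \]
The first factor is finite, and it is nonzero by (\ref{growth}). By Lemma
\ref{convex}, the second is finite exactly when $F-2\lambda$ has a critical
point. By Theorem II, this means that $\lambda\in\Phi(A_\si)$.

Finally, $\Phi(X)=\Ad_K^*\Phi(A_\si)$ and
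$\Phi(A_\si)\subset\si\subset\overline W$. A coadjoint orbit meets
$\overline W$ only once. So $\lambda\in\Phi(A_\si)$ is equivalent to
$\lambda\in\Phi(X)$.
\end{proof}

The space $H_\omega$ is complete, since $L^2$-convergence of holomorphic
sections implies locally uniform convergence. It is thus a unitary
representation of $K$, and Peter--Weyl gives the Hilbert direct sum
\begin{equation}\label{sum}
H_\omega\cong\bigoplus_{\lambda\in\Phi(A_\si),\ \lambda\text{ integral}}
V_\lambda .
\end{equation}
In particular, no weight in $\overline\si\setminus\si$ contributes. For $P=B$
this is the absence of singular weights found in \cite{CG}.

\section{THE MODEL}

It remains to prove the Corollary. Given $P$, let $\varpi_1,\dots,\varpi_m$ be
the fundamental weights attached to the roots in $\Delta\setminus S$. They are
linear coordinates on $\fr a_\si$, and $\si$ consists of their combinations
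with positive coefficients. Following \cite{C}, take
\[ F_P(y)=\sum_{j=1}^m e^{\varpi_j(y)},\qquad\text{so that}\qquad
\tfrac12L_{F_P}(y)=\tfrac12\sum_{j=1}^m e^{\varpi_j(y)}\varpi_j . \]
In these coordinates the Hessian of $F_P$ is diagonal with positive entries,
and $\frac12L_{F_P}$ maps $\fr a_\si$ onto $\si$. By Theorem II,
$\omega_P=i\partial\bar\partial F_P$ is Kaehler and $\Phi(A_\si)=\si$.

By (\ref{sum}), $H_{\omega_P}$ is the sum of the $V_\lambda$ with $\lambda$
integral in $\si$, each taken once. For $P=G$ the space $X$ is a point, and we
obtain the trivial representation. Every dominant integral weight lies in
exactly one cell, so $\bigoplus_{P\supset B}H_{\omega_P}$ is a model of $K$.
\hfill$\Box$

\end{document}
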